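\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{imptheorem}{Theorem}
\renewcommand{\theimptheorem}{\Alph{imptheorem}}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\tp}[1]{{#1}^{\intercal}}
\DeclareMathOperator{\sgn}{sgn}

\title[Real Riemann surfaces in the critical case]
{A short proof of the classification of real Riemann surfaces in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every genus $g\geq 2$ we give a short proof of Giavedoni's theorem that the
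sign of one theta constant tells real Riemann surfaces without real points from
separated ones with one or two ovals (Theorem~\ref{thmA}). It rests on the
positivity of the theta function on the imaginary subspace in the separated
case, and on its nonnegativity on the real subspace in the absence of real
points (Theorem~\ref{thmB}). We derive both facts directly from Riemann's
theorem and Jacobi inversion, the first by Stokes' theorem and the second by a
winding number. The argument is the same for even and odd genus and for every
real basis of cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}

Let $\Gamma$ be a compact, connected Riemann surface of genus $g\geq 2$, and put
$g_0=\lfloor g/2\rfloor$. An anti-holomorphic involution $\sigma$ makes it a
\emph{real Riemann surface}. The fixed points of $\sigma$ are called \emph{real}
and form $k\geq0$ disjoint circles, the \emph{ovals}. The \emph{topological
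type} of $(\Gamma,\sigma)$ is $(g,k,1)$ if the complement of the ovals is
disconnected, and $(g,k,0)$ if it is connected. Surfaces of the first kind are
called \emph{separated}.

Take a canonical basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $H_1(\Gamma,\Zbb)$. The
column vector $\omega=\tp{(\omega_1,\dots,\omega_g)}$ of normalized holomorphic
differentials and the period matrix $\tau$ are given by
\[
 \oint_{a_j}\omega_l=\delta_{jl},\qquad \tau_{jl}=\oint_{b_j}\omega_l .
\]
The basis is \emph{semi-real} if $\sigma_\star a_j=a_j$ for all $j$. In that
case
\begin{equation}\label{eq:tau}
 \tau=\tfrac12M+iT,
\end{equation}
where $M$ is symmetric and integral, and $T$ is real, symmetric and positive
definite. For an even integer $\lambda=2\lambda_0$ between $0$ and $g$, consider
the $g\times g$ matrix
\[
 M_{g,\lambda,1}=
 \begin{bmatrix}0&\mathrm{Id}_{\lambda_0}&0\\
 \mathrm{Id}_{\lambda_0}&0&0\\0&0&0\end{bmatrix}.
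\]
It is classical \cite{Comessatti,SS} that one can choose a semi-real basis with
$M=M_{g,g+1-k,1}$ on a surface of type $(g,k,1)$, and with $M=M_{g,2g_0,1}$ on a
surface of type $(g,0,0)$. Such bases, and their period matrices, are called
\emph{real}. It is also classical that $M$ determines the topological type, with
one exception: the types $(g,g+1-2g_0,1)$ and $(g,0,0)$ give rise to the same
matrices $M$.

\begin{problem}[The critical case]
Given a real period matrix with $M=M_{g,2g_0,1}$, decide to which of these two
types the surface belongs.
\end{problem}

\subsection{Summary of results and methods}

The problem was solved by Comessatti \cite{Comessatti} for $g=2$ and by
Giavedoni \cite{Giavedoni} for all $g$. The purpose of this article is to give a
simpler proof of Giavedoni's theorem.

For $\tau$ as in \eqref{eq:tau} with $M=M_{g,\lambda,1}$, write
\[
 \Theta(z)=\sum_{m\in\Zbb^g}\exp\bigl(\pi i\,\tp m\tau m+2\pi i\,\tp m z\bigr),
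 \qquad z\in\Cbb^g,
\]
and put
\[
 q(m)=\tfrac12\tp mMm=\sum_{j=1}^{\lambda_0}m_jm_{\lambda_0+j},
 \qquad
 \Bcal=\{0,1\}^{\lambda}\times\{0\}^{g-\lambda}.
\]
The theta constants
$\Theta\left[\begin{smallmatrix}0\\ \beta\end{smallmatrix}\right](\tau)
=\Theta(\beta/2)$, $\beta\in\Bcal$, are real (Lemma~\ref{lem:signs}). As in
\cite{Giavedoni}, we divide them into two families. The family $\Ocal(\tau)$
consists of those with $q(\beta)$ odd, that is, with
$\tp\beta M\beta\equiv2\bmod4$. The family $\Ecal(\tau)$ consists of those with
$q(\beta)$ even.

\begin{imptheorem}[Giavedoni; see Section~\ref{sec:main}]\label{thmA}
Let $\tau$ be any real period matrix of a real Riemann surface $(\Gamma,\sigma)$
of genus $g\geq2$, and suppose that $M=M_{g,2g_0,1}$.
\begin{enumerate}
\item For the type $(g,g+1-2g_0,1)$, every member of $\Ocal(\tau)$ is strictly
negative and every member of $\Ecal(\tau)$ is strictly positive.
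\item For the type $(g,0,0)$, every member of $\Ocal(\tau)$ and of $\Ecal(\tau)$
is nonnegative.
\end{enumerate}
\end{imptheorem}

The family $\Ocal(\tau)$ is not empty, since $g_0\geq1$. So in the critical case
the surface has real points exactly when one arbitrarily chosen member of
$\Ocal(\tau)$ is negative. Following \cite{Giavedoni}, we deduce
Theorem~\ref{thmA} from a statement about the whole real and imaginary
subspaces.

\begin{imptheorem}[See Propositions~\ref{prop:sep} and~\ref{prop:empty}]
\label{thmB}
Let $\tau$ be any real period matrix of $(\Gamma,\sigma)$.
\begin{enumerate}
\item If $(\Gamma,\sigma)$ is separated, then $\Theta>0$ on $i\Rbb^g$.
\item If $(\Gamma,\sigma)$ has no real points, then $\Theta\geq0$ on $\Rbb^g$.
\end{enumerate}
\end{imptheorem}

This statement is also known, and it is where the difficulty lies. Its first
part goes back to Fay \cite[Ch.~VI]{Fay}; see also Dubrovin and Natanzon
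\cite{DN} and Vinnikov \cite{Vinnikov}. In \cite{Giavedoni} the nonvanishing on
$i\Rbb^g$ is quoted for special bases of cycles and carried to all real bases by
a modular transformation law. The second part is due to Giavedoni, who was
guided by work of Malanyuk \cite{Malanyuk}. His proof uses the reality of the
Riemann divisor, Martens' bound \cite{Martens} on the dimension of varieties of
special divisors and, for odd $g$, a study of the theta divisor on the second
real component of the Jacobian. In both parts he fixes the overall sign by an
inductive estimate for a sum of $3^{g_0}$ theta constants.

We use none of these results. Both parts come from one classical fact
(Lemma~\ref{lem:kernel}): if $\Theta(e)=0$, then $\Theta(e+\int_Q^P\omega)$
either vanishes identically or, once finitely many points are removed from
$\Gamma$, vanishes only for $P=Q$, and there to first order. In the separated
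case Stokes' theorem rules out the second alternative for imaginary $e$. In the
absence of real points a winding number rules it out for real $e$. In each case
Jacobi inversion then finishes the proof. No dimension is estimated and no
component of the real or imaginary locus of the Jacobian has to be identified,
so the parity of $g$ plays no role. The results of \cite{Giavedoni} on
invariants of general real abelian varieties are of independent interest, and
are neither needed nor reproved here.

Several ideas are borrowed. Lemma~\ref{lem:signs}(a), which links the two
theorems, is from \cite[\S3]{Giavedoni}. Lemma~\ref{lem:kernel} can be found in
\cite[Ch.~II, \S3]{Mumford}. That a nonzero holomorphic differential cannot have
constant sign along the boundary of one half of $\Gamma$ is the usual source of
nonvanishing on separated surfaces; see for instance the hyperelliptic case in
\cite{BT}. Step~1 of Proposition~\ref{prop:empty} is a counterpart of the fact
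that the sections of a quaternionic line bundle form a space of even dimension
(cf.\ \cite{Atiyah,BHH}), and rotation numbers along circles are familiar from
the theory of spin structures (cf.\ \cite{Johnson,Natanzon}). Our contribution
is the direct argument of Propositions~\ref{prop:sep} and~\ref{prop:empty}.

\section{Signs of the theta function for a real Riemann matrix}

In this section $\tau$ is any matrix of the form \eqref{eq:tau} with
$M=M_{g,\lambda,1}$. We write $\Lambda=\Zbb^g+\tau\Zbb^g$ for its lattice. Since
$T$ is invertible, $\Lambda\cap\Rbb^g=\Zbb^g$.

\begin{lemma}\label{lem:signs}
The function $\Theta$ is real on $\Rbb^g$ and on $i\Rbb^g$, and satisfies
$\overline{\Theta(z)}=\Theta(\bar z)$. Moreover:
\begin{enumerate}
\item[(a)] $\sgn\Theta(\beta/2)=(-1)^{q(\beta)}\sgn\Theta(iTM\beta)$ for
$\beta\in\Bcal$;
\item[(b)] $\sgn\Theta(z+\ell)=\sgn\Theta(z)$ for $z\in i\Rbb^g$ and
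$\ell\in\Lambda\cap i\Rbb^g$;
\item[(c)] $\Theta$ is positive at some point of $\Rbb^g$ and at some point of
$i\Rbb^g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tau},
\[
 \Theta(z)=\sum_{m\in\Zbb^g}(-1)^{q(m)}\exp(-\pi\,\tp mTm)\exp(2\pi i\,\tp mz).
\]
The Fourier coefficients are real and even in $m$, which gives the first
sentence. For $n\in\Zbb^g$ we have $q(m-n)=q(m)+q(n)-\tp mMn$. Replacing $m$ by
$m-n$ in the series for $\Theta(z+iTn)$ therefore yields
\begin{equation}\label{eq:shift}
 \Theta(z+iTn)=(-1)^{q(n)}\exp\bigl(\pi\,\tp nTn-2\pi i\,\tp nz\bigr)\,
 \Theta\bigl(z+\tfrac12Mn\bigr).
\end{equation}
The exponential factor is positive for $z\in i\Rbb^g$.

(a) Take $z=0$ and $n=M\beta$. Then $Mn=\beta$ and $q(n)=q(\beta)$.

(b) We have $\ell=iTn$ with $n\in\Zbb^g$ and $\frac12Mn\in\Zbb^g$. Hence
$n_1,\dots,n_\lambda$ are even, and so is $q(n)$. Now use \eqref{eq:shift} and
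the $\Zbb^g$-periodicity of $\Theta$.

(c) Sum $\Theta(\beta/2)$ over
$\beta\in\{0,1\}^{\lambda_0}\times\{0\}^{g-\lambda_0}$. Only the terms with
$m_1,\dots,m_{\lambda_0}$ even survive, and $q(m)$ is even for them. Thus
\[
 \sum_\beta\Theta(\beta/2)
 =2^{\lambda_0}\sum_{m_1,\dots,m_{\lambda_0}\text{ even}}\exp(-\pi\,\tp mTm)>0 .
\]
So $\Theta(\beta/2)>0$ for one of these $\beta$. As $q(\beta)=0$, part (a) gives
$\Theta(iTM\beta)>0$ too.
\end{proof}

\section{Real and imaginary points of the theta divisor}

From now on $\tau$ is a real period matrix of a surface $(\Gamma,\sigma)$ which
is separated or has no real points. The holomorphic differentials
$\overline{\sigma^*\omega_j}$ and $\omega_j$ have the same $a$-periods, so they
are equal. Hence
\begin{equation}\label{eq:conj}
 \int_{\sigma\gamma}\omega=\overline{\int_\gamma\omega}
 \qquad\text{for every path $\gamma$ in $\Gamma$.}
\end{equation}

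Fix a point $P_0\in\Gamma$, chosen real in the separated case, and a point $p_0$
above it in the universal cover $\widetilde\Gamma$. For $p\in\widetilde\Gamma$
put $u(p)=\int_{p_0}^p\omega\in\Cbb^g$. For a positive divisor
$D=P_1+\dots+P_d$ put $\Acal(D)=\sum_j\int_{P_0}^{P_j}\omega\in\Cbb^g/\Lambda$.
By quasi-periodicity, a translation by $\Lambda$ multiplies $\Theta$ by a
nowhere vanishing function. So the zeros of a multivalued function
$P\mapsto\Theta(c+\int_Q^P\omega)$, and their orders, are well defined on
$\Gamma$.

We quote the following two textbook theorems. Neither involves $\sigma$.

\begin{theorem}[Jacobi, Riemann; see {\cite[III.6, VI.3]{FK}}]\label{thm:JR}
\leavevmode
\begin{enumerate}
\item[(a)] Every vector of $\Cbb^g$ has the form $u(p_1)+\dots+u(p_g)$ with
$p_1,\dots,p_g\in\widetilde\Gamma$.
\item[(b)] There is a vector $K\in\Cbb^g$ with the following property. If
$c\in\Cbb^g$ and $P\mapsto\Theta(c+\int_{P_0}^P\omega)$ is not identically zero,
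then its divisor of zeros is the unique positive divisor $D$ of degree $g$ with
$c+\Acal(D)\equiv K \bmod\Lambda$.
\end{enumerate}
\end{theorem}

\begin{definition}
A zero $e\in\Cbb^g$ of $\Theta$ is \emph{degenerate} if
$\Theta(e+\int_\gamma\omega)=0$ for every path $\gamma$ in $\Gamma$.
\end{definition}

To a zero $e$ we attach the holomorphic differential
$\omega_e=\sum_j\frac{\partial\Theta}{\partial z_j}(e)\,\omega_j$.

\begin{lemma}\label{lem:kernel}
Let $e$ be a nondegenerate zero of $\Theta$. There is a finite,
$\sigma$-invariant set $Z\subset\Gamma$ such that $\omega_e$ has no zeros on
$\Gamma\setminus Z$ and
\[
 \Theta\Bigl(e+\int_Q^P\omega\Bigr)\neq0
 \qquad\text{for all distinct } P,Q\in\Gamma\setminus Z .
\]
\end{lemma}

\begin{proof}
Put $f_Q(P)=\Theta(e+\int_Q^P\omega)$. By hypothesis there is a point $P_1$ such
that $Q\mapsto f_Q(P_1)$ is not identically zero. Let $Z_0\subset\Gamma$ be its
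finite set of zeros. For $Q\notin Z_0$ the function $f_Q$ is not identically
zero, and it vanishes at $Q$. Write its divisor as $Q+D_Q$.
Theorem~\ref{thm:JR}(b) with $c=e-\int_{P_0}^Q\omega$ shows that $D_Q$ is the
unique positive divisor of degree $g-1$ with $e+\Acal(D_Q)\equiv K$. This
condition does not involve $Q$, so $D_Q=D$ is independent of $Q$.

Let $Z$ consist of $Z_0$, the points of $D$, and their images under $\sigma$.
For $Q\notin Z$, the only zero of $f_Q$ outside $Z$ is $Q$, and it is simple. The
branch of $f_Q$ with $\int_Q^Q\omega=0$ has differential $\omega_e(Q)$ at $Q$,
so $\omega_e(Q)\neq0$.
\end{proof}

We treat separated surfaces first.

\begin{proposition}[See Theorem~\ref{thmB}]\label{prop:sep}
If $(\Gamma,\sigma)$ is separated, then $\Theta>0$ on $i\Rbb^g$.
\end{proposition}

\begin{proof}
The ovals cut $\Gamma$ into two connected open halves $\Gamma_+$ and
$\sigma\Gamma_+$, and form the boundary of each. Put
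\[
 v(p)=u(p)-\overline{u(p)}\in i\Rbb^g .
\]
Since $P_0$ is real, \eqref{eq:conj} shows that $v(p)$ is a value of
$\int_{\sigma P}^P\omega$, where $P$ is the point under $p$.

\emph{Step 1: every zero $e\in i\Rbb^g$ is degenerate.} Suppose that $e$ is not,
and take $Z$ from Lemma~\ref{lem:kernel}. For $P\in\Gamma_+\setminus Z$ consider
\[
 \varepsilon(P)=\sgn\Theta\Bigl(e+\int_{\sigma P}^P\omega\Bigr),
\]
computed with any purely imaginary value of the integral. Two such values differ
by an element of $\Lambda\cap i\Rbb^g$, so $\varepsilon(P)$ is well defined by
Lemma~\ref{lem:signs}(b). It is nonzero by Lemma~\ref{lem:kernel}, and then
locally constant because $v$ is continuous. As $\Gamma_+\setminus Z$ is
connected, it is a constant $\varepsilon=\pm1$.

Near any real point choose a holomorphic coordinate $\zeta=x+iy$ in which
$\sigma$ is complex conjugation and $\Gamma_+$ is $\{y>0\}$. The boundary
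orientation of $\partial\Gamma_+$ is that of increasing $x$. By \eqref{eq:conj},
the integral of $\omega$ along the segment from $x-iy$ to $x+iy$ is purely
imaginary. Writing $\omega_e=\varphi(\zeta)\,d\zeta$, we have
\[
 \Theta\Bigl(e+\int_{x-iy}^{x+iy}\omega\Bigr)=2iy\,\varphi(x)+O(y^2).
\]
The left side is real and has sign $\varepsilon$ for small $y>0$. So
$i\varepsilon\varphi(x)\geq0$; that is, $i\varepsilon\omega_e$ is real and
nonnegative along all of $\partial\Gamma_+$. But
$\int_{\partial\Gamma_+}\omega_e=0$ by Stokes' theorem. Hence $\omega_e$
vanishes at every real point, contrary to Lemma~\ref{lem:kernel}.

\emph{Step 2: conclusion.} By Step~1, each translation by $v(p)$ maps the set of
zeros of $\Theta$ in $i\Rbb^g$ into itself. Every $z\in i\Rbb^g$ is a sum of $g$
vectors $v(p)$, by Theorem~\ref{thm:JR}(a) applied to $z/2$. So this set of
zeros is either empty or all of $i\Rbb^g$. By Lemma~\ref{lem:signs}(c), $\Theta$
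is positive somewhere on $i\Rbb^g$. Therefore it has no zeros there and, by
continuity, is positive throughout.
\end{proof}

For surfaces without real points, an invariant circle takes the place of the
ovals.

\begin{proposition}[See Theorem~\ref{thmB}]\label{prop:empty}
If $(\Gamma,\sigma)$ has no real points, then $\Theta\geq0$ on $\Rbb^g$.
\end{proposition}

\begin{proof}
\emph{Step 1: every zero $e\in\Rbb^g$ is degenerate.} Suppose that $e$ is not,
and take $Z$ from Lemma~\ref{lem:kernel}. On the connected surface
$\Gamma\setminus Z$ the involution $\sigma$ is free and reverses orientation.
The quotient is therefore nonorientable and contains a M\"obius band. The
preimage of the core of this band is a smoothly embedded circle, which we
parametrize as
\[
 \gamma:\Rbb/\Zbb\longrightarrow\Gamma\setminus Z,
 \qquad \gamma(s+\tfrac12)=\sigma\gamma(s),\quad \gamma'(s)\neq0 .
\]
By \eqref{eq:conj} the period $\oint_\gamma\omega$ is real, so it lies in
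$\Zbb^g$. Consequently the smooth function
\[
 F(s,t)=\Theta\Bigl(e+\int_s^{s+t}\gamma^*\omega\Bigr),\qquad (s,t)\in\Rbb^2,
\]
has period $1$ in $t$. Since $e$ is real, \eqref{eq:conj} and
Lemma~\ref{lem:signs} give $F(s+\frac12,t)=\overline{F(s,t)}$. By
Lemma~\ref{lem:kernel}, $F$ vanishes exactly for $t\in\Zbb$, and there
$\partial_tF=\omega_e(\gamma'(s))\neq0$. So $F(s,t)/\sin\pi t$ extends to a
continuous, nowhere vanishing function $H$ on $\Rbb^2$ with
\[
 H(s,t+1)=-H(s,t),\qquad H(s+\tfrac12,t)=\overline{H(s,t)} .
\]
Let $\pi N(s)$ be the increment of $\arg H(s,t)$ as $t$ runs from $0$ to $1$. By
the first identity $N(s)$ is an odd integer. It depends continuously on $s$, so
it is constant. By the second identity $N(s+\frac12)=-N(s)$, a contradiction.

\emph{Step 2: conclusion.} Let $U=\{x\in\Rbb^g\mid\Theta(x)>0\}$, which is not
empty by Lemma~\ref{lem:signs}(c), and let $C$ be its closure. Put
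\[
 w(p)=u(p)+\overline{u(p)}\in\Rbb^g,
\]
and fix $x\in U$. By \eqref{eq:conj}, $-\overline{u(p)}$ is the integral of
$\omega$ along a path. Hence Step~1 gives the implication
\[
 \Theta\bigl(x+w(p)\bigr)=0\quad\Longrightarrow\quad\Theta\bigl(x+u(p)\bigr)=0 .
\]
The function $\Theta(x+u(p))$ is holomorphic on $\widetilde\Gamma$ and nonzero
at $p_0$. Its zeros thus form a closed discrete set, whose complement is
connected and dense. On this complement the real function $\Theta(x+w(p))$ does
not vanish, and it is positive at $p_0$; so it is positive on the whole
complement. By density, $x+w(p)\in C$ for every $p\in\widetilde\Gamma$.

Since $x\in U$ was arbitrary, each translation by $w(p)$ maps $C$ into itself.
Every $z\in\Rbb^g$ is a sum of $g$ vectors $w(p)$, by Theorem~\ref{thm:JR}(a)
applied to $z/2$. So $C=\Rbb^g$, and $\Theta\geq0$ on $\Rbb^g$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

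\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\beta\in\Bcal$. If the type is $(g,g+1-2g_0,1)$, then $\Theta(iTM\beta)>0$
by Proposition~\ref{prop:sep}, and Lemma~\ref{lem:signs}(a) gives
\[
 \sgn\Theta(\beta/2)=(-1)^{q(\beta)} .
\]
This sign is $-1$ for the members of $\Ocal(\tau)$ and $+1$ for those of
$\Ecal(\tau)$. If the type is $(g,0,0)$, then $\Theta(\beta/2)\geq0$ by
Proposition~\ref{prop:empty}.
\end{proof}

\end{document}
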